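\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\B}{\mathscr{B}}

\title[A short proof of the series for the dyadic period function]
{The Minkowski question mark function: a short proof of the series for the
dyadic period function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alkauskas proved that the dyadic period function, which is the Stieltjes
transform of the Minkowski question mark function, is the sum of an explicit
series of rational functions with rational coefficients. We give a short,
self-contained proof. It rests on one elementary inequality: when the M\"obius
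maps of his deformation are grouped into suitable blocks, every block sends one
fixed disc into a smaller concentric disc. The argument also enlarges the region
of convergence and bounds the $n$th term by $O(e^{-cn^{1/3}})$.
\end{abstract}

\maketitle

\section{Introduction and main result}

Our purpose is to give a simple proof of the main theorem of \cite{series}. That
theorem concerns Minkowski's function, whose value at a regular continued fraction is
\[
F([a_0,a_1,a_2,\ldots])=1-2^{-a_0}+2^{-(a_0+a_1)}-2^{-(a_0+a_1+a_2)}+\cdots .
\]
For $0\le y\le 1$ one writes $?(y)=2F(y)$. We need only the classical facts
\cite{denjoy,salem} that $?$ is an increasing homeomorphism of $[0,1]$ and that
\begin{equation}\label{mink}
?\Big(\frac{y}{1+y}\Big)=\frac{?(y)}{2},\qquad
?\Big(\frac{1}{1+y}\Big)=1-\frac{?(y)}{2}.
\end{equation}
The \emph{dyadic period function}, introduced in \cite{period}, is
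\begin{equation}\label{G}
G(z)=\int_0^\infty\frac{\dd F(x)}{x+1-z}=\int_0^1\frac{y}{1-zy}\dd ?(y),
\qquad z\notin[1,\infty).
\end{equation}
The two integrals agree because $?(1/(x+1))=1-F(x)$. The coefficient of $z^{L-1}$
in $G(z)$ is the moment $m_L=\int_0^1y^L\dd ?(y)$.

In \cite{series}, Alkauskas embedded $G(z)$ in a family $G(\pp,z)$, $|\pp-2|\le1$,
with $G(1,z)=G(z)$ and $G(2,z)=1/(2-z)$. His series is the Taylor series of this
family at $\pp=2$, evaluated at the boundary point $\pp=1$. The main difficulty
is to control the family on the whole closed disc. For this he used convergence
and value-region theorems for complex continued fractions \cite{wall},
numerically computed suprema, and estimates for the $\pp$-derivatives of all
orders. Steps that were only sketched there were completed in \cite{addenda}.

We keep his family and his point of expansion, and replace this analysis by a
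single inequality, Lemma \ref{disc}, which is proved by hand. We also work with
moments centred at $y=\frac12$. They obey a triangular recurrence, and they give
the terms of the series in a form which displays their algebraic properties.

Here is that form. Define rational numbers $a_k(i,j)$ by
\begin{equation}\label{psi}
\psi(t,u)=\frac{t+(2+t)u}{4+t+(2+t)u},\qquad
\psi(t,u)^k=\sum_{i,j\ge0}a_k(i,j)\,t^iu^j .
\end{equation}
Put $\mu_{0,0}=1$. Put $\mu_{k,n}=0$ if $k$ is odd, if $k>n$, or if $k=0<n$. For even
$k$ with $2\le k\le n$, let
\begin{equation}\label{rec}
(1-2^{-k})\,\mu_{k,n}=\sum_{j=k+1}^{n}a_k(0,j)\,\mu_{j,n}
+\sum_{i=1}^{n}\sum_{j=0}^{n-i}a_k(i,j)\,\mu_{j,n-i}.
\end{equation}
Taken with $n$ increasing and, for each $n$, with $k$ decreasing, these equations
determine rational numbers $\mu_{k,n}$. Finally, set $\B_0(z)=-1$ and
\begin{equation}\label{B}
\B_n(z)=-2\sum_{\substack{2\le k\le n\\ k\text{ even}}}\mu_{k,n}\,z^{k-1}(z-2)^{n-k}
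\quad(n\ge1),\qquad
\HH_n(z)=\frac{\B_n(z)}{(z-2)^{n+1}}\quad(n\ge0).
\end{equation}
Let $\Omega=\{z:1.58\,|z|\le|2-z|\}$. This is the closed disc with diameter
$[-\frac1{0.29},\frac1{1.29}]$.

\begin{thm}\label{main}
There are absolute constants $C,c>0$ such that, for all $z\in\Omega$,
\[
G(z)=\sum_{n=0}^\infty(-1)^n\HH_n(z),\qquad |\HH_n(z)|\le Ce^{-cn^{1/3}} .
\]
In particular, the series converges absolutely to $G(z)$ on
$\{|z|\le\frac34\}\cup\{|z+\frac97|\le\frac{12}7\}$.
The polynomials $\B_n$ have rational coefficients, $\B_1=0$, and $\deg\B_n=n-1$ for
$n\ge2$. For $n\ge1$,
\[
\B_n(z+1)=(-1)^nz^{n-1}\B_n\Big(\frac1z+1\Big),\qquad \B_n(0)=0 .
\]
\end{thm}

The functions $\HH_n$ are exactly those of \cite{series}; see Appendix \ref{app}.
The first non-trivial cases are these.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $\mu_{2,n}$ & $\mu_{4,n}$ & $\B_n(z)$\\
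\hline
$2$ & $\frac1{12}$ & $0$ & $-\frac16z$\\
$3$ & $-\frac1{18}$ & $0$ & $\frac19z^2-\frac29z$\\
$4$ & $\frac{53}{2160}$ & $\frac1{80}$ &
$-\frac2{27}z^3+\frac{53}{270}z^2-\frac{53}{270}z$\\
\hline
\end{tabular}
\end{center}

\medskip
\noindent\emph{Remark.} The two discs named in the theorem form the region stated in
\cite{series}. They have diameters $[-\frac34,\frac34]$ and $[-3,\frac37]$, so they lie in
$\Omega$. So does the disc $|z|\le1.29^{-1}$, which covers the improvement mentioned
there in a remark. We do not address the conjectured convergence for $\Re z\le1$.

\medskip
Cauchy's estimate on $|z|=\frac34$ gives the series for the moments, with a sharper
bound than the $O_{L,M}(n^{-M})$ of \cite{series}.

\begin{cor}
For $L\ge1$,
\[
m_L=\sum_{n=0}^\infty(-1)^n\frac{\HH_n^{(L-1)}(0)}{(L-1)!},\qquad
\frac{|\HH_n^{(L-1)}(0)|}{(L-1)!}\le C\Big(\frac43\Big)^{L-1}e^{-cn^{1/3}} .
\]
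\end{cor}

Several other ingredients are borrowed. The description of $\dd ?$ as the invariant
measure of two M\"obius maps is in Bessis and Mantica \cite{bm}; see also
\cite{mantica}. Constructing such a measure by backward iteration of random maps is
standard \cite{df}, as is obtaining contraction from the Schwarz--Pick lemma. The
closest precursor of our argument is a remark of McMullen, reported in
\cite[Section 3]{series}: for $\pp$ near $2$, the two generating maps contract a small
disc. This cannot reach $\pp=1$, where they are parabolic. Our contribution is to
group the maps into blocks for which one disc works for all $|\pp-2|\le1$. At
$\pp=1$ the blocks amount to the classical nearest-integer continued fraction.
(Semi-regular continued fractions were used in \cite{semi} to obtain a different
formula for the moments.)

Section \ref{s2} proves the inequality. Section \ref{s3} uses it to construct a random
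analytic function $Y(\pp)$. Section \ref{s4} defines $G(\pp,z)$ and bounds its Taylor
coefficients, and Section \ref{s5} computes them. All constants implied by $\ll$ are
absolute.

\section{An invariant disc for complex $\pp$}\label{s2}

We use the discs
\[
P=\{|\pp-2|\le1\},\qquad D=\{|y-\tfrac12|<0.79\},\qquad K=\{|y-\tfrac12|\le0.78\}.
\]
Write $q=1/\pp$ and consider the M\"obius maps
\[
\tau(y)=\frac{\pp y}{1+\pp y},\qquad \sigma(y)=\frac1{1+\pp y}=1-\tau(y).
\]
Products of maps denote compositions. The map $\tau$ fixes $1-q$. Let
$\varphi_N=\tau^{N-1}\sigma$. Since $1/\tau(y)=1+q/y$, induction gives
\[
\varphi_N(y)=\frac1w,\qquad w=1+q+\cdots+q^{N-1}+q^{N-2}y .
\]

\begin{lem}\label{disc}
If $\pp\in P$, $N\ge2$ and $y\in D$, then $|\varphi_N(y)-\frac12|\le0.77$.
\end{lem}

\begin{proof}
Put $d=|1-q|$ and $\theta=|\arg q|$. The condition $\pp\in P$ means
$3|q|^2-4\Re q+1\le0$, which can be written in each of the forms
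\begin{equation}\label{forms}
|q-\tfrac12|\le\tfrac12|q|,\qquad |q-\tfrac23|\le\tfrac13,\qquad |q|^2\le1-2d^2 .
\end{equation}
The second gives $d\le\frac23$ and $\theta\le\pi/6$, and so
$d\ge\sin\theta\ge3\theta/\pi$. The third gives $|q|\le1-d^2\le e^{-d^2}$. Also
$|y|<\frac43$. We distinguish three cases, according to how far the powers of $q$
have turned.

\smallskip
\emph{Case 1: $(N-1)\theta\le\pi/2$.} Here $\Re q^j\ge0$ for $0\le j<N$. If $N=2$, then
$\Re w\ge1+\frac13-0.29>1$. If $N\ge3$, then
\[
\Re w\ge1+\Re q-|q|^{N-2}|y-\tfrac12|\ge1+\tfrac{\sqrt3}2|q|-0.79\,|q|>1 .
\]
In both cases $|1/w-\frac12|\le\frac12$.

\smallskip
Outside Case 1 we have $N\ge5$ and $d>0$. Summing the geometric progression gives
\[
\varphi_N(y)=\frac{1-q}{1-\kappa},\qquad \kappa=q^N-(1-q)q^{N-2}y .
\]

\emph{Case 2: $(N-1)\theta>\pi/2$ and $N\theta\le3\pi/2$.} Here $\Re q^N\le0$, so
\[
\Re\kappa\le\tfrac43d|q|^3\le\tfrac43de^{-3d^2}\le\tfrac43(6e)^{-1/2}<\tfrac13 .
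\]
Hence $|\frac1{1-\kappa}-\frac34|\le\frac34$, and
\[
|\varphi_N(y)-\tfrac12|\le\tfrac34|1-q|+|\tfrac34(1-q)-\tfrac12|
=\tfrac34\big(|q-1|+|q-\tfrac13|\big).
\]
As $q$ lies in the disc with diameter $[\frac13,1]$, we have
$|q-1|^2+|q-\frac13|^2\le\frac49$. The right side is therefore at most
$\frac34\cdot\frac23\sqrt2<0.71$.

\smallskip
\emph{Case 3: $N\theta>3\pi/2$.} Here $Nd>4.5$. Write
\[
\kappa=q^{N-2}\big((1+q)(q-\tfrac12)-(1-q)(y-\tfrac12)\big).
\]
By \eqref{forms}, $|(1+q)(q-\frac12)|\le|q|\le1-d^2$. Thus
\[
|\kappa|\le e^{-(N-2)d^2}(1-d^2+0.79\,d)\le e^{-(N-1)d^2+0.79d}\le e^{-s},
\qquad s=3.71\,d-d^2 .
\]
Since $s\ge2d$, we have $e^s-1\ge s+s^2/2\ge3.71\,d$. Consequently
\[
|\varphi_N(y)-\tfrac12|=\Big|\frac12-q+\frac{(1-q)\kappa}{1-\kappa}\Big|
\le\frac12+\frac d{e^s-1}\le\frac12+\frac1{3.71}<0.77 . \qedhere
\]
\end{proof}

The gap between the radii allows $\pp$ to move slightly outside $P$.

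\begin{lem}\label{room}
Let $\delta=10^{-3}$. If $N\ge2$ and $|\pp-2|\le1+\delta/N^2$, then $\varphi_N(D)\subset K$.
\end{lem}

\begin{proof}
Fix $y\in D$. In this larger disc $|\pp|\ge1-N^{-2}$, so $|q|^j\le2$ for $0\le j\le N$. Hence
\[
|\partial w/\partial\pp|\le N(N-1)+\tfrac83(N-2)\le2N^2 .
\]
So $w$ is within $2\delta$ of its value $w_0$ at the nearest point of $P$. Lemma
\ref{disc} gives $|1/w_0-\frac12|\le0.77$. In particular $|w_0|>\frac34$, and therefore
$|1/w-1/w_0|<0.01$.
\end{proof}

\section{Random $\pp$-continued fractions}\label{s3}

A \emph{block} of length $N\ge2$ is one of the two words $\tau\,\tau^{N-2}\sigma$ and
$\sigma\,\tau^{N-2}\sigma$. Thus a block begins with an arbitrary letter and ends at
the next $\sigma$. As maps, the two words are $\varphi_N$ and $1-\varphi_N$. Our discs are
centred at $\frac12$, so Lemmas \ref{disc} and \ref{room} hold for every block.

Let $\pp\in P$ and $\lambda=0.99$, and rescale $D$ to the unit disc. By Lemma \ref{disc},
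a block becomes a holomorphic self-map of the unit disc followed by
$\zeta\mapsto\lambda\zeta$. The first map does not increase the hyperbolic metric
$|\mathrm{d}\zeta|/(1-|\zeta|^2)$, by the Schwarz--Pick lemma. The second multiplies it by
at most $\lambda$. This metric dominates the Euclidean one, and $K$ has finite
hyperbolic diameter. So for any blocks $\Phi_1,\ldots,\Phi_m$ and any $\pp\in P$,
\begin{equation}\label{diam}
\Phi_1\cdots\Phi_m(K)\subset K,\qquad
\operatorname{diam}\Phi_1\cdots\Phi_m(K)\ll\lambda^m .
\end{equation}

Now choose letters $f_1,f_2,\ldots$ independently, each equal to $\tau$ or $\sigma$ with
probability $\frac12$. Almost surely $\sigma$ occurs infinitely often, and we discard
the other sequences. The sequence then splits uniquely into blocks
$\Phi_1,\Phi_2,\ldots$. There are two blocks of each length, so the length $N_j$ of
$\Phi_j$ equals $N\ge2$ with probability $2^{1-N}$. Put
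\[
Y_k(\pp)=f_1f_2\cdots f_k(1-q).
\]

\begin{prop}\label{Y}
The functions $Y_k$ converge uniformly on $P$ to a continuous function $Y:P\to K$,
analytic in the interior of $P$. Moreover:
\begin{enumerate}
\item[(i)] $|Y(\pp)-\Phi_1\cdots\Phi_m(\frac12)|\ll\lambda^m$ for $\pp\in P$ and $m\ge1$;
\item[(ii)] $Y=f_1(\widetilde Y)$, where $\widetilde Y$ has the same law as $Y$ and is
independent of $f_1$;
\item[(iii)] $Y(2)=\frac12$, and $Y(1)$ has distribution function $?$.
\end{enumerate}
\end{prop}

\begin{proof}
The word $f_1\cdots f_k$ consists of complete blocks followed by $\tau^j$ or
$\sigma\tau^j$, with $j\ge0$. This remainder sends $1-q$ to $1-q$ or to $q$, and both
points lie in $K$ by \eqref{forms}. Hence $Y_k$ is a rational function mapping $P$
into $K$, and $Y_k(\pp)\in\Phi_1\cdots\Phi_m(K)$ once $k\ge N_1+\cdots+N_m$. Uniform
convergence and (i) follow from \eqref{diam}.

For (ii), define $\widetilde Y_k$ and $\widetilde Y$ from the letters $f_2,f_3,\ldots$, and
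let $k\to\infty$ in $Y_{k+1}=f_1(\widetilde Y_k)$.

If $\pp=2$, both letters fix $1-q=\frac12$. If $\pp=1$, both letters map $[0,1]$ into
itself and $1-q=0$, so $Y(1)\in f_1\cdots f_k([0,1])$ for all $k$. By \eqref{mink}, the
image of this interval under $?$ is uniformly distributed among the $2^k$ intervals
$[j2^{-k},(j+1)2^{-k}]$, $0\le j<2^k$. Letting $k\to\infty$, we see that $?(Y(1))$ is
uniform on $[0,1]$. This proves (iii).
\end{proof}

\section{The integral transform and its Taylor coefficients}\label{s4}

Define
\begin{equation}\label{Gp}
g_z(y)=\frac y{1-zy},\qquad G(\pp,z)=\E\,g_z(Y(\pp)).
\end{equation}
If $z\in\Omega$ and $zy=1$, then $|y-\frac12|=|2-z|/|2z|\ge0.79$. So $g_z(y)$ and
$g_z'(y)$ are bounded on the compact set $\Omega\times K$. For $z\in\Omega$ it follows
that $G(\pp,z)$ is continuous in $\pp\in P$ and analytic in the interior. By
\eqref{G} and Proposition \ref{Y}(iii), $G(1,z)=G(z)$.

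\begin{prop}\label{decay}
There is an absolute constant $c>0$ such that, for $\pp\in P$ and $z\in\Omega$,
\[
G(\pp,z)=\sum_{n=0}^\infty h_n(z)(\pp-2)^n,\qquad\text{where }\ h_n(z)\ll e^{-cn^{1/3}} .
\]
\end{prop}

\begin{proof}
Let $h_n(z)$ and $b_n$ be the $n$th Taylor coefficients at $\pp=2$ of $G(\pp,z)$ and of
$g_z(Y(\pp))$. Cauchy's formula on $|\pp-2|=1$ shows that $b_n\ll1$ and
$h_n(z)=\E\,b_n$.

Let $m\ge1$. Outside an event of probability at most $m2^{1-m}$, all of
$N_1,\ldots,N_m$ are at most $m$. Then, by Lemma \ref{room}, the rational function
$Z(\pp)=\Phi_1\cdots\Phi_m(\frac12)$ maps the disc $|\pp-2|\le1+\delta/m^2$ into $K$. By
Cauchy's estimate, the $n$th coefficient of $g_z(Z)$ is $\ll(1+\delta/m^2)^{-n}$. By
Proposition \ref{Y}(i), $g_z(Y)-g_z(Z)\ll\lambda^m$ on $P$, and so the coefficients of
this difference are $\ll\lambda^m$. Taking expectations,
\[
h_n(z)\ll m2^{-m}+\lambda^m+(1+\delta/m^2)^{-n}.
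\]
For $n\ge1$, the choice $m=\lceil n^{1/3}\rceil$ gives the bound. The Taylor series
therefore converges uniformly on $P$, and by continuity its sum is $G(\pp,z)$ on the
boundary too.
\end{proof}

\section{The proof: centred moments at $\pp=2$}\label{s5}

Put $t=\pp-2$ and $U=2Y-1$. Since $|U|<2$ on $P$ and $U=0$ at $t=0$, the Schwarz lemma
gives
\begin{equation}\label{small}
|U|\le2|t| .
\end{equation}
Thus, for small $t$, the power series in $t$ and $U$ used below converge uniformly in
$t$ and in the random letters. We may take expectations and compare coefficients
term by term.

\begin{lem}\label{moments}
For $k\ge0$ and $|t|<1$, one has $\E\,U^k=\sum_{n\ge0}\mu_{k,n}t^n$.
\end{lem}

\begin{proof}
We check that the Taylor coefficients of $\E\,U^k$ obey the rules defining $\mu_{k,n}$.
The case $k=0$ is clear, and by \eqref{small} the coefficients vanish for $n<k$. In
the coordinate $u=2y-1$, the maps $\tau$ and $\sigma$ become $\psi(t,u)$ and
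$-\psi(t,u)$. So Proposition \ref{Y}(ii) gives $\E\,U^k=0$ for odd $k$, while for
even $k\ge2$ and small $t$,
\[
\E\,U^k=\E\,\psi(t,U)^k=\sum_{i,j\ge0}a_k(i,j)\,t^i\,\E\,U^j .
\]
As $\psi(0,u)=u/(2+u)$, we have $a_k(0,j)=0$ for $j<k$, and $a_k(0,k)=2^{-k}$. Comparing
the coefficients of $t^n$ gives \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $z\ne2$ and small $t$,
\begin{equation}\label{expand}
g_z(Y)=\frac{1+U}{2-z-zU}
=\frac1{2-z}+\sum_{k=1}^\infty\frac{2z^{k-1}}{(2-z)^{k+1}}\,U^k .
\end{equation}
Take expectations. By Lemma \ref{moments} and \eqref{B}, the coefficient of $t^n$ is
$\HH_n(z)$. Hence $h_n=\HH_n$ on $\Omega$, and Proposition \ref{decay} at $\pp=1$ gives
the series for $G(z)$ and the bound for its terms.

Let $n\ge1$. Formula \eqref{B} shows that $\B_n\in\mathbb{Q}[z]$, that $\B_n(0)=0$, and
that $\deg\B_n\le n-1$. The sum is empty for $n=1$. Reciprocity holds for each summand
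$R(z)=z^{k-1}(z-2)^{n-k}$ separately, because $k$ is even:
\[
z^{n-1}R\Big(\frac1z+1\Big)=(1+z)^{k-1}(1-z)^{n-k}=(-1)^nR(z+1).
\]

It remains to find the exact degree. The coefficient of $z^{n-1}$ in $\B_n$ is
$-2\sum_k\mu_{k,n}$. This is the coefficient of $t^n$ in $-A$, where
$A=\E\frac2{1+U}=\E\frac1Y$ and $t$ is small. Since $\E\,Y=\frac12$, Proposition
\ref{Y}(ii) gives
\[
A=\frac12(1+qA)+\frac12\Big(1+\frac{\pp}2\Big),\qquad\text{so}\qquad
A=2+\frac{t^2}{6+4t}.
\]
For $n\ge2$ the coefficient in question is therefore $-\frac16(-\frac23)^{n-2}\ne0$.
\end{proof}

\appendix
\section{Agreement with the original sequence}\label{app}

In \cite[Section 6]{series}, the sequence begins with $\HH_0=1/(2-z)$. For $n\ge1$, its
$n$th term has the form $Q(z)/(z-2)^{n+1}$ with $\deg Q\le n-1$. It is defined by the
recurrence obtained on substituting $G(\pp,z)=\sum\HH_n(z)t^n$ into
\begin{equation}\label{three}
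2G(\pp,z+1)=\pp\,G(\pp,\pp z)-\frac1z-\frac{\pp}{z^2}\,G\Big(\pp,\frac{\pp}z\Big).
\end{equation}
This recurrence expresses
\begin{equation}\label{op}
\HH_n(z+1)-\HH_n(2z)+z^{-2}\HH_n(2/z)
\end{equation}
through $\HH_0,\ldots,\HH_{n-1}$. Our functions have the same form and the same $\HH_0$.
We check that they satisfy the recurrence, and that it has only one such solution.

By \eqref{small} and \eqref{expand}, formula \eqref{Gp} defines an analytic function of
$(\pp,z)$ near every point $(2,z_0)$ with $z_0\ne2$, and this function equals
$\sum\HH_n(z)t^n$. Proposition \ref{Y}(ii) and the identities
\[
g_{z+1}(\tau(y))=\pp\,g_{\pp z}(y),\qquad
g_{z+1}(\sigma(y))=-\frac1z-\frac{\pp}{z^2}\,g_{\pp/z}(y)
\]
give \eqref{three} for $z\ne0,1$ and small $t$. So the recurrence holds.

Suppose two solutions first differ at the index $n\ge1$. Their difference is
$O(z^{-2})$ at infinity and has no pole other than $z=2$. Its leading term at that
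pole is therefore $\alpha(z-2)^{-r}$, with $\alpha\ne0$ and $r\ge2$. Substituting the
difference into \eqref{op} must give zero. But the coefficient of $(z-1)^{-r}$ in the
result is $\alpha\big(1-2^{-r}+(-2)^{-r}\big)\ne0$. Hence the two sequences coincide.

\end{document}
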